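\documentclass[reprint,amsmath,amssymb,aps,pre]{revtex4-1}
\usepackage{amsthm}
\newtheorem{thm}{Theorem}
\newtheorem{prop}[thm]{Proposition}

\begin{document}

\title{Frequency propagation with quadrature nulling:\\ Exact gradients at any frequency in nonlinear physical networks}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We introduce \textit{quadrature nulling}, a local feedback rule that frees frequency propagation from its two restrictions, slow nudging and weak nudging. In a nonlinear resistive circuit with unknown capacitances, each node measures the out-of-phase harmonics of its own voltage and injects a current that removes them. For strongly convex energies we prove that this loop converges geometrically, from any initial state and at any frequency. When all harmonics are kept, the local update converges to the exact loss gradient under a real nudge of finite amplitude $\gamma$. With $K$ harmonics, the bias is exponentially small in $K$ for analytic elements and is $O(\gamma^{K+2})$ for odd $K$, with constants independent of the frequency and of the capacitances. The number of periods needed stays bounded as the frequency grows, so the gradient can be obtained faster than the circuit relaxes. On a ladder of $N$ nodes, this takes unit time and polynomial precision, whereas any local protocol that drives only the output needs exponential precision even when given time $N$.
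\end{abstract}

\maketitle

\section{Introduction}

A physical network can be trained without a processor if each adjustable element can read its own component of the loss gradient from the signals around it. Equilibrium propagation \cite{scellier2017,kendall2020} obtains this information by comparing two equilibria. In \textit{frequency propagation} (Freq-prop), Anisetti, Kandala, Scellier and Schwarz \cite{anisetti} replaced the comparison by a sinusoidal nudge of amplitude $\gamma$ and frequency $\omega$. Each resistor multiplies its mean voltage by the amplitude of its oscillating voltage. Their main theorem states that this product is $\gamma$ times the gradient, up to $O(\gamma^3)$.

The theorem needs a weak nudge, and it needs the circuit to be at equilibrium at every instant. Circuits with non-negligible capacitance are left open in Remark~1 of \cite{anisetti}. Later work lifts each restriction at a price. Holomorphic equilibrium propagation \cite{laborieux2022} is exact at finite amplitude, but it uses complex-valued states and a slow nudge. Prospective neurons \cite{haider2021,zucchet2025} follow a fast nudge, but only if a compensating term matches each time constant. A mismatch leaves an error that grows with the speed of the nudge. For real sinusoidal nudges, recent work \cite{tammali2026} retains both restrictions.

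We remove both, using real signals and no calibration of the capacitances. The starting point is a symmetry. A network at equilibrium passes through the same states when the nudge rises as when it falls, and capacitance breaks this symmetry. Each node can see the asymmetry in its own voltage. If the nodes cancel it using only currents that are odd under time reversal, the network is forced onto its equilibrium trajectory, although no node knows what that trajectory is. The higher harmonics of the trajectory then correct for the finite amplitude.

We call the feedback \textit{quadrature nulling} and the resulting algorithm \textit{nulled Freq-prop}. It requires a current source at every node. We also show that its speed cannot be reached by driving the output nodes alone.

\section{Nonlinear Resistive Networks with Capacitance}
\label{sec:networks}

Let $v\in\mathbb R^N$ be the potentials of the nodes that are neither grounded nor clamped. The resistive part of the circuit is described by its co-content \cite{millar1951,anisetti},
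\begin{align}
E(\theta,x,v)={}&E_{\rm input}(x,v)+E_{\rm nonlinear}(v)\nonumber\\
&+\sum_{(j,k)}\tfrac12\theta_{jk}(v_j-v_k)^2,
\end{align}
where $x$ is the input and the $\theta_{jk}$ are trainable conductances. Given a cost $C(v,y)$, we write $F_\beta=E+\beta C$ and denote its minimizer by $v_\star^\beta$. The free state is $v^0=v_\star^0$, and the loss is $\mathcal L=C(v^0,y)$. Throughout, $\theta$, $x$ and $y$ are fixed, $\nabla$ acts on $v$, and $|\cdot|$ is the Euclidean norm.

We nudge with $\beta(t)=\gamma\cos\omega t$, of period $T=2\pi/\omega$. This is the nudge of \cite{anisetti} with a shifted time origin. Let $M$ be the capacitance matrix, and let $Q_j(t)$ be the total charge delivered to node $j$ by its source. Kirchhoff's current law reads
\begin{equation}
\label{eq:dynamics}
\frac{d}{dt}(Mv-Q)=-g,\qquad g(t)=\nabla F_{\beta(t)}(v(t)).
\end{equation}
The analysis of \cite{anisetti} corresponds to $M=0$ and $Q=0$, for which the response is the \textit{quasistatic} one, $v_\star(t)=v_\star^{\beta(t)}$.

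\smallskip
\textbf{Assumptions.}
The matrix $M$ is symmetric, with eigenvalues in $[c_-,c_+]$ and $c_->0$. It need not be diagonal. For $|\beta|\le\gamma$, the function $F_\beta$ is $\mu$-strongly convex and its gradient is $\Lambda$-Lipschitz. Consequently \cite[Sec.~2.1]{nesterov}, if two configurations differ by $\delta v$ and their values of $\nabla F_\beta$ differ by $\delta g$, then
\begin{equation}
\label{eq:monotone}
\mu|\delta v|^2\le\delta g\cdot\delta v,\qquad
|\delta g|^2\le\Lambda\,\delta g\cdot\delta v .
\end{equation}
We define the condition number $\kappa=(\Lambda/\mu)(c_+/c_-)^2$.

The energy $E$ has these properties when every branch has a nondecreasing characteristic of bounded slope, such as a diode with series resistance, and linear resistors connect every node to a fixed potential. The squared error cost is then allowed for any $\gamma$ below the convexity constant of $E$. A linear cost is allowed for every $\gamma$. Replacing $C$ by its linearization at $v^0$, that is, modulating a fixed error current, does not change the gradient. Nonconvex energies are treated in Section~\ref{sec:general}.

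\smallskip
\textbf{The gradient.}
Suppose that $E$ and $C$ are twice continuously differentiable, and let $H=\nabla^2E(v^0)$. Differentiating $\nabla F_\beta(v_\star^\beta)=0$ gives
\begin{equation}
u:=\partial_\beta v_\star^\beta\big|_{\beta=0}=-H^{-1}\nabla C(v^0).
\end{equation}
Likewise $\partial_\theta v^0=-H^{-1}\partial_\theta\nabla E$. Since $H$ is symmetric, $\partial_\theta\mathcal L=u\cdot\partial_\theta\nabla E(v^0)$. This is the known formula \cite{scellier2017,anisetti}
\begin{equation}
\label{eq:gradient}
\frac{\partial\mathcal L}{\partial\theta_{jk}}=(v^0_j-v^0_k)(u_j-u_k).
\end{equation}

\smallskip
\textbf{The effect of capacitance.}
Take two nodes joined by a unit conductance, each with a unit conductance and a unit capacitance to ground, and let $C=v_1$ and $Q=0$. The transfer impedance from node~1 to node~2 is $1/[(1+i\omega)(3+i\omega)]$. The Freq-prop update of the resistor between node~2 and ground is therefore the correct one multiplied by
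\begin{equation}
\frac{3(3-\omega^2)}{(1+\omega^2)(9+\omega^2)}.
\end{equation}
For $\omega>\sqrt3$ this resistor climbs the loss, however small $\gamma$ is.

\section{Learning via Quadrature Nulling}
\label{sec:nulling}

Fix a number of harmonics $K\ge1$ and a gain $\eta>0$. We label the periods by $m=0,1,\ldots$, and let $t\in[0,T]$ be the time within a period. The source at node $j$ follows
\begin{equation}
Q_j(t)=\sum_{h=0}^KQ_{j,h}\cos h\omega t ,
\end{equation}
with all coefficients initially zero. During each period, the node measures its mean, its drift and, for $1\le h\le K$, its in-phase and quadrature amplitudes:
\begin{align}
A_{j,0}&=\frac1T\int_0^Tv_j\,dt,\qquad D_j=\frac{v_j(T)-v_j(0)}T,\nonumber\\
A_{j,h}&=\frac2T\int_0^Tv_j\cos h\omega t\,dt,\\
S_{j,h}&=\frac2T\int_0^Tv_j\sin h\omega t\,dt.\nonumber
\end{align}
At the end of the period it adjusts its source by
\begin{equation}
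\label{eq:nulling}
\Delta Q_{j,0}=\eta D_j,\quad
\Delta Q_{j,h}=\eta\,(2D_j+h\omega S_{j,h}).
\end{equation}
The adjustment delivers a packet of charge, across which $Mv-Q$ is continuous. The values $v(0)$ and $v(T)$ are read just after one packet and just before the next. There is no waiting time between periods.

The activation and error signals are
\begin{align}
a_j&=A_{j,0}-A_{j,2}+A_{j,4}-\cdots,\nonumber\\
b_j&=A_{j,1}-3A_{j,3}+5A_{j,5}-\cdots,
\label{eq:readout}
\end{align}
summed over $h\le K$. At a node of fixed potential, $a_j$ is that potential and $b_j=0$. The conductances follow the product rule of \cite{anisetti},
\begin{equation}
\label{eq:rule}
\Delta\theta_{jk}=-\alpha\,(a_j-a_k)(b_j-b_k).
\end{equation}
All of these operations are local, and none uses $M$ or the characteristics of the nonlinear elements.

For functions on $[0,T]$, write $\bar f=\frac1T\int_0^Tf\,dt$, $\langle f_1,f_2\rangle=\overline{f_1\cdot f_2}$ and $\|f\|^2=\langle f,f\rangle$. Let $X$ be the space of $\mathbb R^N$-valued combinations of $\cos h\omega t$ with $0\le h\le K$, and let $P$ be the orthogonal projection onto $X$. The truncation error
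\begin{equation}
\varepsilon_K=\|v_\star-Pv_\star\|
\end{equation}
depends on neither $\omega$ nor $M$.

\begin{thm}
\label{thm:response}
Let $\omega>0$ be arbitrary and $0<\eta\le c_-^2/\Lambda$. There is a unique response $v^\circ$ for which the adjustments \eqref{eq:nulling} vanish. It is periodic, and
\begin{equation}
\label{eq:accuracy}
\|v^\circ-v_\star\|\le\sqrt{\Lambda/\mu}\;\varepsilon_K .
\end{equation}
From any initial state $v_{\rm in}$, the response $v^{(m)}$ in period $m$ satisfies
\begin{equation}
\label{eq:convergence}
\|v^{(m)}-v^\circ\|\le W(1-q)^{m/2}\,\|v_\star-v_{\rm in}\|,
\end{equation}
where
\begin{align}
q&=\frac{\eta\mu}{(c_++T\sqrt{\mu\Lambda})^2},\nonumber\\
W&=\frac{c_+}{\sqrt{\eta\mu}}\Big(1+\sqrt{\frac\Lambda\mu}+\frac{T\Lambda}{c_-}\Big).
\end{align}
\end{thm}

Thus, however fast it is driven, the circuit follows its quasistatic response as well as $K$ harmonics allow, up to a fixed factor.

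\begin{proof}[Proof of Theorem \ref{thm:response}]
\textit{Step 1: the map from one period to the next.}
Integration by parts shows that \eqref{eq:nulling} is the rule $\Delta Q=\eta P\dot v$. Let $p$ be the value of $Mv-Q$ at the start of a period. Integrating \eqref{eq:dynamics} gives $v=w-z$, where
\begin{equation}
\label{eq:split}
w=M^{-1}(p+Q)\in X,\quad z(t)=M^{-1}\!\int_0^tg\,dt'.
\end{equation}
Every $w\in X$ determines one response, through the Lipschitz equation $M\dot z=\nabla F_{\beta(t)}(w-z)$ with $z(0)=0$.

The derivative $\dot w$ contains only sines, so $P\dot w=0$. Since $P$ commutes with $M$,
\begin{equation}
\label{eq:sensing}
P\dot v=-M^{-1}Pg .
\end{equation}
Over the period, $p$ changes by $-T\bar g$. Also $\overline{Pg}=\bar g$. The next value of $w$ is therefore
\begin{equation}
\label{eq:map}
\Phi(w)=w-RPg,\quad Rf:=\eta M^{-2}f+TM^{-1}\bar f .
\end{equation}
The operator $R$ is self-adjoint on $X$, and $R\ge\eta M^{-2}$. Hence it defines a norm satisfying
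\begin{equation}
\label{eq:norm}
\|f\|_R^2:=\langle f,R^{-1}f\rangle\le\|Mf\|^2/\eta .
\end{equation}

\textit{Step 2: the map is a contraction.}
Consider two values of $w$. Denote the differences of corresponding quantities by $\delta$, and set $\Pi=\langle\delta g,\delta v\rangle$. Since $\delta g=M\,\delta\dot z$ and $\delta z(0)=0$,
\begin{equation}
\label{eq:boundary}
\langle\delta g,\delta z\rangle
=\frac{\delta z(T)\cdot M\delta z(T)}{2T}
=\frac T2\,\delta\bar g\cdot M^{-1}\delta\bar g .
\end{equation}
Using $\delta w=\delta v+\delta z\in X$, we obtain
\begin{align}
2\langle P\delta g,\delta w\rangle&=2\Pi+T\,\delta\bar g\cdot M^{-1}\delta\bar g,\nonumber\\
\langle P\delta g,RP\delta g\rangle&=\eta\|M^{-1}P\delta g\|^2+T\,\delta\bar g\cdot M^{-1}\delta\bar g.\nonumber
\end{align}
The terms containing $T$ cancel when we expand the squared norm of $\delta\Phi=\delta w-RP\delta g$:
\begin{align}
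\|\delta\Phi\|_R^2&=\|\delta w\|_R^2-2\Pi+\eta\|M^{-1}P\delta g\|^2\nonumber\\
&\le\|\delta w\|_R^2-\Pi .
\label{eq:decrease}
\end{align}
The inequality uses $\|\delta g\|^2\le\Lambda\Pi$, from \eqref{eq:monotone}, and $\eta\Lambda\le c_-^2$.

Next, $|M\delta z(t)|\le T\|\delta g\|$ for all $t$. By \eqref{eq:norm} and \eqref{eq:monotone},
\begin{align}
\sqrt\eta\,\|\delta w\|_R&\le c_+\|\delta v\|+T\|\delta g\|\nonumber\\
&\le\big(c_+/\sqrt\mu+T\sqrt\Lambda\big)\sqrt\Pi .
\end{align}
This says that $\Pi\ge q\|\delta w\|_R^2$. Equation \eqref{eq:decrease} also implies $\Pi\le\|\delta w\|_R^2$. Therefore
\begin{equation}
\label{eq:contraction}
\|\delta\Phi\|_R^2\le(1-q)\|\delta w\|_R^2,\quad
\mu\|\delta v\|^2\le\|\delta w\|_R^2 .
\end{equation}
So $\Phi$ has a unique fixed point $w^\circ$, with associated $v^\circ$, $g^\circ$ and $z^\circ$. By \eqref{eq:map} and \eqref{eq:sensing}, being a fixed point is equivalent to $Pg=0$, and hence to the vanishing of \eqref{eq:nulling}. In particular $\bar g^\circ=0$, so $z^\circ(T)=0$ and $v^\circ$ is periodic.

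\textit{Step 3: the fixed point is accurate.}
We have $\langle g^\circ,z^\circ\rangle=0$ by the computation in \eqref{eq:boundary}, and $g^\circ$ is orthogonal to $w^\circ$ and to $Pv_\star$. Hence
\begin{equation}
\Pi^\circ:=\langle g^\circ,v^\circ-v_\star\rangle
=\langle g^\circ,Pv_\star-v_\star\rangle\le\|g^\circ\|\,\varepsilon_K .
\end{equation}
Because $\nabla F_{\beta(t)}(v_\star(t))=0$, the inequalities \eqref{eq:monotone} give $\|g^\circ\|^2\le\Lambda\Pi^\circ$ and $\mu\|v^\circ-v_\star\|^2\le\Pi^\circ$. It follows that $\|g^\circ\|\le\Lambda\varepsilon_K$ and $\Pi^\circ\le\Lambda\varepsilon_K^2$, which proves \eqref{eq:accuracy}.

\textit{Step 4: the initial error.}
In period $0$, $w$ is the constant $v_{\rm in}$. Constants belong to $X$, so $\varepsilon_K\le\|v_\star-v_{\rm in}\|$. Moreover $\|z^\circ\|\le T\Lambda\varepsilon_K/c_-$. Writing
\begin{equation}
v_{\rm in}-w^\circ=(v_{\rm in}-v_\star)+(v_\star-v^\circ)-z^\circ
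\end{equation}
and using \eqref{eq:norm}, we find $\|v_{\rm in}-w^\circ\|_R\le\sqrt\mu\,W\|v_\star-v_{\rm in}\|$. Iterating \eqref{eq:contraction} gives \eqref{eq:convergence}.
\end{proof}

We can now state the main result. Let $\Delta\theta^{(m)}$ and $\Delta\theta^\circ$ be the updates \eqref{eq:rule} computed from $v^{(m)}$ and $v^\circ$, and define the bias
\begin{equation}
\mathcal B_{jk}=\Delta\theta^\circ_{jk}+\alpha\gamma\,\frac{\partial\mathcal L}{\partial\theta_{jk}} .
\end{equation}

\begin{thm}
\label{thm:gradient}
Under the hypotheses of Theorem~\ref{thm:response}, the following hold for every conductance. The constants in \textup{(i)--(iii)} are independent of $\omega$, $M$ and $\eta$.
\begin{enumerate}
\item[(i)] If $E$ and $C$ are of class $\mathcal C^3$, then at fixed amplitude $\gamma$ the bias vanishes as $K\to\infty$, with $\mathcal B_{jk}=O(K^{-1/2})$.
\item[(ii)] If they are real analytic, then at fixed $\gamma$ there is $\rho>1$ such that $\mathcal B_{jk}=O(K^{3/2}\rho^{-K})$.
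\item[(iii)] If $K$ is odd and they are of class $\mathcal C^{K+3}$, then $\mathcal B_{jk}=O(\gamma^{K+2})$ as $\gamma\to0$.
\item[(iv)] If $\eta=c_-^2/\Lambda$ and $T\le c_+/\sqrt{\mu\Lambda}$, then
\begin{equation}
\Delta\theta^{(m)}_{jk}-\Delta\theta^\circ_{jk}=O\big(K^3e^{-m/(8\kappa)}\big),
\end{equation}
with a constant independent of $\omega$, $K$ and $m$.
\end{enumerate}
\end{thm}

With $K=1$, part (iii) extends the theorem of \cite{anisetti} to every frequency. For a given analytic network and a fixed amplitude, parts (ii) and (iv) give accuracy $\epsilon$ with $O(\log\frac1\epsilon)$ harmonics in time $O(\frac\kappa\omega\log\frac1\epsilon)$. This time tends to zero as $\omega$ grows.

\begin{proof}[Proof of Theorem \ref{thm:gradient}]
Let $a[f]$ and $b[f]$ be the readouts \eqref{eq:readout} of a function $f$, and let $\phi=\omega t$. They are the values of $Pf$ and of $-\partial_\phi Pf$ at $\phi=\pi/2$, where the nudge crosses zero. The Cauchy--Schwarz and Bessel inequalities give
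\begin{equation}
\label{eq:readout-bound}
|a[f]|,\ |b[f]|\le(K+1)^{3/2}\|f\| .
\end{equation}

\textit{Parts (i) and (ii).}
The function $\phi\mapsto v_\star^{\gamma\cos\phi}$ is even and periodic, and it is $\mathcal C^2$ by the implicit function theorem. Its cosine coefficients $A_h^\star$ thus satisfy $\sum_hh^4|A_h^\star|^2<\infty$. This implies $\varepsilon_K=O(K^{-2})$ and $\sum_{h>K}h|A_h^\star|=O(K^{-1/2})$. We may therefore differentiate its Fourier series term by term. At $\phi=\pi/2$ we get
\begin{equation}
\label{eq:series}
v^0=\sum_hA_h^\star\cos\frac{h\pi}2,\quad
\gamma u=\sum_hhA_h^\star\sin\frac{h\pi}2 .
\end{equation}
The readouts $a[v_\star]$ and $b[v_\star]$ are the partial sums of these series. By \eqref{eq:accuracy} and \eqref{eq:readout-bound}, both $|a[v^\circ]-v^0|$ and $|b[v^\circ]-\gamma u|$ are at most
\begin{equation}
e_K=(K+1)^{3/2}\sqrt{\Lambda/\mu}\;\varepsilon_K+\sum_{h>K}h|A_h^\star| .
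\end{equation}
Comparing \eqref{eq:rule} with \eqref{eq:gradient},
\begin{equation}
|\mathcal B_{jk}|\le2\alpha e_K\big(|v_j^0-v_k^0|+\gamma|u_j-u_k|+2e_K\big).
\end{equation}
Nothing on the right depends on $\omega$, $M$ or $\eta$, and $e_K=O(K^{-1/2})$. This proves (i). In case (ii), the analytic implicit function theorem makes $v_\star$ an analytic periodic function of $\phi$. Then $|A_h^\star|=O(\rho^{-h})$ for some $\rho>1$, and $e_K=O(K^{3/2}\rho^{-K})$.

\textit{Part (iii).}
Taylor's theorem gives, uniformly in $\phi$,
\begin{equation}
v_\star=\sum_{r=0}^{K+1}V_r\,\gamma^r\cos^r\phi+O(\gamma^{K+2}),
\end{equation}
with $V_0=v^0$ and $V_1=u$. The terms with $r\le K$ lie in $X$, so $\varepsilon_K=O(\gamma^{K+1})$. Together they contribute exactly $v^0$ to $a$ and $\gamma u$ to $b$. The term $r=K+1$ has only even harmonics and does not contribute to $b$. Hence
\begin{equation}
\label{eq:small}
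a[v_\star]=v^0+O(\gamma^{K+1}),\quad b[v_\star]=\gamma u+O(\gamma^{K+2}).
\end{equation}
Let $d=v^\circ-v_\star$, so that $\|d\|=O(\gamma^{K+1})$ by \eqref{eq:accuracy}. There is a constant $B$, independent of $\gamma$, $\omega$ and $M$, such that at every instant
\begin{equation}
|g^\circ-Hd|\le B(\gamma+|d|)\,|d| .
\end{equation}
Indeed, if $|d|\le1$, the Hessian of $F_\beta$ differs from $H$ by $O(\gamma+|d|)$ on the segment from $v_\star$ to $v^\circ$. If $|d|>1$, the left side is at most $2\Lambda|d|$.

Since $Pg^\circ=0$, we have $HPd=-P(g^\circ-Hd)$. Every cosine coefficient of $HPd$ is thus at most $2B(\gamma\|d\|+\|d\|^2)=O(\gamma^{K+2})$. The readouts depend on $d$ only through $Pd$, so \eqref{eq:small} also holds for $v^\circ$. Substituting in \eqref{eq:rule} proves (iii).

\textit{Part (iv).}
For these values of $\eta$ and $T$ we have $q\ge1/(4\kappa)$ and $W\le3\kappa$, so
\begin{equation}
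\label{eq:fast}
\|v^{(m)}-v^\circ\|\le3\kappa\,e^{-m/(8\kappa)}\|v_\star-v_{\rm in}\| .
\end{equation}
By \eqref{eq:accuracy} and \eqref{eq:fast}, $\|v^\circ\|$ and $\|v^{(m)}\|$ are bounded independently of $\omega$, $K$ and $m$. Applying \eqref{eq:readout-bound} to the two factors of \eqref{eq:rule} completes the proof.
\end{proof}

\textbf{Remark 1.}
If all harmonics are kept, the feedback becomes
\begin{equation}
\Delta Q(t)=\frac\eta2\big[\dot v(t)+\dot v(T-t)\big].
\end{equation}
The proof of Theorem~\ref{thm:response} applies with $X$ the Hilbert space of square-integrable functions satisfying $f(T-t)=f(t)$. Each iterate is Lipschitz on $[0,T]$, so $\dot v$ is defined almost everywhere. The truncation error is now zero, and $v^\circ=v_\star$. For $\mathcal C^3$ energies and costs, \eqref{eq:series} gives
\begin{equation}
\Delta\theta^\circ_{jk}=-\alpha\gamma\,\frac{\partial\mathcal L}{\partial\theta_{jk}}
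\end{equation}
with no remainder, at every frequency and every admissible amplitude. If $v_\star^\beta$ is affine in $\beta$ for $|\beta|\le\gamma$, then $K=1$ is already exact.

\textbf{Remark 2.}
The gain does not have to match any property of the circuit. Every $\eta\le c_-^2/\Lambda$ leads to the same $v^\circ$, because the condition $Pg=0$ does not involve $\eta$. Crude bounds on the capacitances and conductances cost time, but no accuracy.

\textbf{Remark 3.}
Speed has a cost in precision. In Appendix~\ref{sec:errors} we bound the effect of measurement errors by a quantity that grows linearly with $\omega$. The next section shows that the cost can be exponential when the hidden nodes have no sources.

\section{Limits of Driving Only the Output}
\label{sec:limits}

One might hope to avoid the extra sources by choosing a better nudging signal or a better filter. To test this, consider a ladder of $N\ge4$ nodes, each with unit capacitance to ground. Unit conductances join node $l$ to node $l+1$, and node $N$ to ground. The output is node~1, with $C=v_1$. We train the resistor between nodes $N-1$ and $N$.

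We define two instances, $s=\pm1$. The input currents are chosen so that $v^0_{N-1}=s$, $v^0_N=-s$, and all other free potentials vanish. The terminals $(j,k)$ of the resistor are $(N-1,N)$ if $s=1$, and $(N,N-1)$ if $s=-1$. In both free states the terminals read $(1,-1)$ and the output reads $0$. Since $u_l=-(N+1-l)$, however, the gradient \eqref{eq:gradient} is $-2s$.

An \textit{output-driven protocol} injects a current $I(t)$ at node~1, with $|I(t)|\le I_0$. It observes the output and the two terminals, and returns an update. The current and the update may be arbitrary functions of all earlier observations.

\begin{thm}
\label{thm:limits}
Start the ladder in its free state, and allow every voltage reading an error of at most $\sigma$.
\begin{enumerate}
\item[(a)] If $\sigma\ge4I_0(\sqrt e/2)^N$, then for every output-driven protocol of duration at most $N$ there are reading errors for which it returns the same update in both instances. It therefore fails to descend in at least one.
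\item[(b)] If $\sigma\le N^{-6}$, then nulled Freq-prop with $K=1$, $\gamma=1$ and a frequency $\omega=O(N^2\ln N)$ returns, in total time $1$ and in both instances,
\begin{equation}
\Delta\theta_{jk}=-\alpha\frac{\partial\mathcal L}{\partial\theta_{jk}}+O(\alpha N^{-1/2}\ln N).
\end{equation}
\end{enumerate}
\end{thm}

Since $\sqrt e/2<0.83$, the error level $\sigma=N^{-6}$ meets both conditions for large $N$, even if $I_0$ grows as any power of $N$.

\begin{proof}[Proof of Theorem \ref{thm:limits}]
(a) In both instances, $d=v-v^0$ obeys $\dot d+Hd=I(t)\,\mathbf e_1$ with $d(0)=0$, where $\mathbf e_1$ is the first basis vector. The matrix $H$ is tridiagonal, with diagonal $(1,2,\ldots,2)$ and off-diagonal entries $-1$.

Let $U_l(t)=I_0e^{t/2}2^{1-l}$. The $l$th component of $\dot U+HU$ is $I_0e^{t/2}$ for $l=1$, zero for $1<l<N$, and $U_N/2$ for $l=N$. The entries of $e^{-Ht}$ are nonnegative, because the off-diagonal entries of $H$ are nonpositive. Applying the variation of constants formula to $U\pm d$ gives $|d_l|\le U_l$. For $l\ge N-1$ and $t\le N$,
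\begin{equation}
|d_l(t)|\le4I_0(\sqrt e/2)^N\le\sigma .
\end{equation}
Choose the error $-d_l$ at each terminal and no error at the output. The terminals then read $(1,-1)$ at all times, and the output reading is the same function of the injected current in both instances. The protocol receives the same observations and returns the same update.

(b) We may take $\Lambda=4$. Since $(H^{-1})_{ll}=N+1-l$, we may take $\mu=1/\operatorname{tr}H^{-1}=2/[N(N+1)]$, so that $\kappa=2N(N+1)$. The network and the cost are linear, so $v^\circ=v_\star=v^0+u\cos\omega t$, with $|u|\le N^{3/2}$.

Choose $\eta=1/4$, $m=\lceil32\kappa\ln N\rceil$ and $T=1/(m+1)$. The transient \eqref{eq:fast} is then $O(N^{-1/2})$. By Proposition~\ref{prop:errors}, reading errors change $a$ and $b$ by at most
\begin{equation}
O\big(\kappa\omega\sqrt{N/\mu}\;\sigma\big)=O(N^{-1/2}\ln N).
\end{equation}
Up to errors of this order, $a_j-a_k=2$ and $b_j-b_k=-s$.
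\end{proof}

\section{General Applicability of Quadrature Nulling}
\label{sec:general}

Theorem~\ref{thm:response} uses only the form of \eqref{eq:dynamics}. In a flow network, $v$ is the pressure, $M$ is the compliance and $Q$ is the injected volume. In an overdamped elastic network, $v$ is the position, $M$ is a constant friction matrix and $\dot Q$ is an applied force. For a general parameter, the learning rule is
\begin{equation}
\Delta\theta=-\alpha\,b\cdot\partial_\theta\nabla E(\theta,x,a).
\end{equation}
The proof of Theorem~\ref{thm:gradient} bounds $a-v^0$ and $b-\gamma u$ separately. Its bias estimates therefore hold for this rule whenever $\partial_\theta\nabla E$ is locally Lipschitz in $v$.

Elastic energies are usually not convex. Appendix~\ref{sec:nonconvex} shows that the loop still converges near any nondegenerate local minimum, provided that the nudge and the initial displacement are small enough.

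\section{Related Work}

The sinusoidal nudge and the product rule \eqref{eq:rule} are due to Anisetti \textit{et al.} \cite{anisetti}, who build on equilibrium propagation \cite{scellier2017,kendall2020}. Symmetric nudging \cite{laborieux2021} and lock-in equilibrium propagation \cite{tammali2026} have the same relative bias $O(\gamma^2)$, and both rely on the network settling. Holomorphic equilibrium propagation \cite{laborieux2022} obtains exact gradients from finite oscillations by a Cauchy integral, which requires complex states and adiabatic driving. Remark~1 reaches exactness with real states at any frequency, and does not need analyticity.

The closest work on removing the lag is latent equilibrium \cite{haider2021} and the analysis of prospective neurons by Zucchet \textit{et al.} \cite{zucchet2025}, who also combine them with holomorphic nudging. There, a unit with time constant $\tau$ adds $\tau'$ times the time derivative of its input. Tracking is asymptotically exact when $\tau'=\tau$, after a transient on the time scale $\tau$. A mismatch produces a first-order error that increases with the speed of the target. Quadrature nulling has no matching condition and allows unknown capacitances between nodes. Its error bound \eqref{eq:accuracy} does not increase with speed, and its transient shortens with the period. On the other hand, it needs a periodic nudge, and our bound on the number of periods is proportional to $\kappa$.

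Other studies of learning out of equilibrium address different questions. Stern \textit{et al.} \cite{stern2022} study coupled learning when the parameters change faster than the network relaxes. Berneman and Hexner \cite{berneman2025} consider costs defined on trajectories of damped systems. The adjoint framework of B\"osch \textit{et al.} \cite{bosch2026} allows finite amplitudes in linear systems, while its nonlinear stationary case uses relaxation and an infinitesimal nudge.

Several of our tools are classical. Adding a drive that keeps a system on its quasistatic path is counterdiabatic driving \cite{demirplak2003,berry2009,guery2022}. Here that drive is $M\dot v_\star$, and the nodes find it without a model. Correcting an input from the derivative of the previous trial's error is iterative learning control \cite{arimoto1984}. In our case a symmetry takes the place of the reference trajectory. Balancing out a quadrature signal is familiar from AC bridges. Step~3 of the proof of Theorem~\ref{thm:response} adapts C\'ea's argument for Galerkin approximations \cite{cea1964}, and \eqref{eq:readout} is Chebyshev evaluation and differentiation \cite{trefethen}. Our contribution is the feedback rule \eqref{eq:nulling}, its convergence without a separation of time scales, the gradient estimates that are uniform in frequency, and the separation in Theorem~\ref{thm:limits}.

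\section{Discussion}

We have shown that a nonlinear circuit need not be nudged slowly or weakly for its elements to read the loss gradient. The quadrature amplitudes, which Freq-prop does not use, tell each node how to cancel its capacitive current. The condition that the period exceed the relaxation time is replaced by three requirements:
\begin{enumerate}
\item Each node has a current source, stores $K+1$ coefficients, and operates up to frequency $K\omega$. We have treated the sources as ideal, and the currents they supply grow with $\omega$.
\item The nodes share a clock, and the conductances are held fixed for $O(\kappa\log\frac1\epsilon)$ periods.
\item At high frequency, the measurement errors decrease in proportion to $1/\omega$.
\end{enumerate}

As $T\to0$, the map \eqref{eq:map} becomes preconditioned gradient descent on the period-averaged energy, with the circuit supplying one gradient per period. This explains the factor $\kappa$, and suggests that momentum in \eqref{eq:nulling} could reduce it to $\sqrt\kappa$. We have not proved this. Convergence with nonlinear capacitors, with inductors or with inertia also remains open. The results here are theoretical, and the energy cost of the sources will have to be weighed against the time saved in a given device.

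\begin{thebibliography}{99}
\bibitem{scellier2017} B. Scellier and Y. Bengio, ``Equilibrium propagation: Bridging the gap between energy-based models and backpropagation,'' Front. Comput. Neurosci. \textbf{11}, 24 (2017).
\bibitem{kendall2020} J. Kendall, R. Pantone, K. Manickavasagam, Y. Bengio, and B. Scellier, ``Training end-to-end analog neural networks with equilibrium propagation,'' arXiv:2006.01981.
\bibitem{anisetti} V. R. Anisetti, A. Kandala, B. Scellier, and J. M. Schwarz, ``Frequency propagation: Multi-mechanism learning in nonlinear physical networks,'' arXiv:2208.08862.
\bibitem{laborieux2022} A. Laborieux and F. Zenke, ``Holomorphic equilibrium propagation computes exact gradients through finite size oscillations,'' NeurIPS (2022), arXiv:2209.00530.
\bibitem{haider2021} P. Haider, B. Ellenberger, L. Kriener, J. Jordan, W. Senn, and M. A. Petrovici, ``Latent equilibrium: A unified learning theory for arbitrarily fast computation with arbitrarily slow neurons,'' NeurIPS (2021).
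\bibitem{zucchet2025} N. Zucchet, Q. Feng, A. Laborieux, F. Zenke, W. Senn, and J. Sacramento, ``Teaching signal synchronization in deep neural networks with prospective neurons,'' arXiv:2511.14917.
\bibitem{tammali2026} S. Tammali and W. Olin-Ammentorp, ``Lock-in EP: An in-situ training algorithm for oscillatory hardware,'' arXiv:2610.07283.
\bibitem{millar1951} W. Millar, ``Some general theorems for non-linear systems possessing resistance,'' Philos. Mag. \textbf{42}, 1150 (1951).
\bibitem{nesterov} Y. Nesterov, \textit{Introductory Lectures on Convex Optimization} (Kluwer, 2004).
\bibitem{laborieux2021} A. Laborieux, M. Ernoult, B. Scellier, Y. Bengio, J. Grollier, and D. Querlioz, ``Scaling equilibrium propagation to deep ConvNets by drastically reducing its gradient estimator bias,'' Front. Neurosci. \textbf{15}, 633674 (2021).
\bibitem{stern2022} M. Stern, S. Dillavou, M. Z. Miskin, D. J. Durian, and A. J. Liu, ``Physical learning beyond the quasistatic limit,'' arXiv:2112.11399.
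\bibitem{berneman2025} M. Berneman and D. Hexner, ``Equilibrium propagation for dissipative dynamics,'' arXiv:2506.20402.
\bibitem{bosch2026} C. B\"osch, Y. Gediz, C. C. Wanjura, and H. E. T\"ureci, ``Unifying physical backpropagation,'' arXiv:2608.11585.
\bibitem{demirplak2003} M. Demirplak and S. A. Rice, ``Adiabatic population transfer with control fields,'' J. Phys. Chem. A \textbf{107}, 9937 (2003).
\bibitem{berry2009} M. V. Berry, ``Transitionless quantum driving,'' J. Phys. A \textbf{42}, 365303 (2009).
\bibitem{guery2022} D. Gu\'ery-Odelin, C. Jarzynski, C. A. Plata, A. Prados, and E. Trizac, ``Driving rapidly while remaining in control: Classical shortcuts from Hamiltonian to stochastic dynamics,'' arXiv:2204.11102.
\bibitem{arimoto1984} S. Arimoto, S. Kawamura, and F. Miyazaki, ``Bettering operation of robots by learning,'' J. Robot. Syst. \textbf{1}, 123 (1984).
\bibitem{cea1964} J. C\'ea, ``Approximation variationnelle des probl\`emes aux limites,'' Ann. Inst. Fourier \textbf{14}, 345 (1964).
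\bibitem{trefethen} L. N. Trefethen, \textit{Approximation Theory and Approximation Practice} (SIAM, 2013).
\end{thebibliography}

\appendix

\section{Imperfect Measurements and Clocks}
\label{sec:errors}

\begin{prop}
\label{prop:errors}
Suppose that every voltage reading has an error of at most $\sigma$. Then \eqref{eq:convergence} holds with the additional term
\begin{equation}
\label{eq:noise}
\frac{4K\omega}{q}\sqrt{\frac{N\eta}{\mu}}\;\sigma
\end{equation}
on its right side. The measured $a$ and $b$ differ from $a[v^{(m)}]$ and $b[v^{(m)}]$ by at most $(K+1)^{3/2}\sqrt N\sigma$.
\end{prop}

\begin{proof}
The feedback becomes $\Delta Q=\eta(P\dot v+\xi)$, with $\xi\in X$. The error in $D_j$ is at most $2\sigma/T$, and it multiplies the function $1+2\sum_{h=1}^K\cos h\omega t$, of norm $\sqrt{2K+1}$. It contributes at most $\omega\sigma\sqrt{2K+1}/\pi\le K\omega\sigma$ to $\|\xi_j\|$. By Bessel's inequality, the errors in the $S_{j,h}$ also contribute at most $K\omega\sigma$. Thus $\|\xi\|\le2K\omega\sqrt N\sigma$.

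The next value of $w$ is $\Phi(w)+\eta M^{-1}\xi$. By \eqref{eq:norm}, the second term has $R$-norm at most $\sqrt\eta\,\|\xi\|$. By the first inequality of \eqref{eq:contraction}, these terms accumulate with total weight at most $1/(1-\sqrt{1-q})\le2/q$. The second inequality then gives \eqref{eq:noise}. The last statement follows from \eqref{eq:readout-bound}.
\end{proof}

When all capacitances are to ground, phase offsets between nodes are not amplified by the frequency.

\begin{prop}
Let $M$ be diagonal and let $E$ and $C$ be $\mathcal C^2$. Suppose that node $j$ uses the functions $\cos h(\omega t-\phi_j)$ both to inject charge and to project $\dot v_j$ in the rule $\Delta Q=\eta P\dot v$, and that the adjustments remain simultaneous. Then Theorem~\ref{thm:response} holds with $\varepsilon_K$ replaced by $\varepsilon_K+\max_j|\phi_j|\,\|\partial_\phi v_\star\|$.
\end{prop}

\begin{proof}
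The proof of Theorem~\ref{thm:response} uses that $P$ is an orthogonal projection commuting with $M$, that its range consists of periodic functions and contains the constants, and that $P\dot w=0$ on this range. These properties hold for the shifted projection. To bound the new truncation error, approximate $v_{\star,j}$ by its original truncation shifted by $\phi_j$. The shift changes $v_{\star,j}$ by at most $|\phi_j|\,\|\partial_\phi v_{\star,j}\|$ in norm, and the triangle inequality gives the claim.
\end{proof}

\section{Nonconvex Energies}
\label{sec:nonconvex}

\begin{prop}
Let $E$ and $C$ be $\mathcal C^2$ near a local minimum $v^0$ of $E$ at which the eigenvalues of the Hessian lie in $[2\mu,\Lambda/2]$, with $\mu>0$. Fix $M$, $K$, $T_0>0$ and $0<\eta\le c_-^2/\Lambda$. If $\gamma$ and $|v_{\rm in}-v^0|$ are small enough, then for every $T\le T_0$ there is a periodic response $v^\circ$ satisfying \eqref{eq:accuracy} and \eqref{eq:convergence}, where $v_\star^\beta$ is the branch of local minima through $v^0$.
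\end{prop}

\begin{proof}
Let $E_2$ be the second-order Taylor polynomial of $E$ at $v^0$. Let $\chi$ be a smooth function equal to $1$ on the unit ball and to $0$ outside the ball of radius $2$, and put $\chi_r(v)=\chi((v-v^0)/r)$. Define
\begin{equation}
\tilde E=E_2+\chi_r(E-E_2),\qquad \tilde C=\chi_rC .
\end{equation}
On the support of $\chi_r$, the remainder $E-E_2$ and its first two derivatives are $o(r^2)$, $o(r)$ and $o(1)$. Hence $\nabla^2\tilde E\to H$ uniformly as $r\to0$. Fixing a small $r$ and then taking $\gamma$ small, the pair $(\tilde E,\tilde C)$ satisfies the assumptions of Section~\ref{sec:networks}.

Let $\zeta=\gamma+|v_{\rm in}-v^0|$. For the modified network, Theorem~\ref{thm:response} gives $\|v-v_\star\|=O(\zeta)$ in every period and on $v^\circ$, uniformly for $T\le T_0$. In the decomposition \eqref{eq:split}, we then have
\begin{equation}
\sup_t|z|\le T_0\Lambda\|v-v_\star\|/c_-=O(\zeta).
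\end{equation}
Since $w-v^0\in X$, we also have
\begin{equation}
\sup_t|w-v^0|\le\sqrt{2K+1}\,\|w-v^0\|=O(\zeta).
\end{equation}
For small $\zeta$, the responses therefore stay within distance $r$ of $v^0$, where the modified network coincides with the original one.
\end{proof}

\end{document}
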